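# Sub-exponential ISS Gain for the Planar Navier–Stokes Equations with Inflow–Outflow Boundary and In-domain Disturbances

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note studies the size of the input-to-state stability (ISS) gain of the planar Navier–Stokes equations when the Dirichlet disturbance pushes fluid through the wall, with zero net flux across each boundary component. The classical estimate, due to Hopf (1941), is exponential in the Reynolds number Re. We prove an exponential ISS estimate in $L^2$-norm with gain of order $\exp(C\sqrt{\mathrm{Re}})$. It holds for disturbances of any size and involves no time derivative of them. For steady flows we obtain a polynomial bound. We also show that the background-flow method can reach neither result, whatever background is chosen. The proofs combine a splitting of the system with truncations of quantities transported by the flow.

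## I. Introduction

ISS [1] bounds the state of a system by a decaying function of the initial data plus a gain function of the disturbances. For partial differential equations, Dirichlet disturbances are among the hardest to treat [2], [3]. Zheng and Zhu [4] obtained ISS for Burgers' equation by splitting the system and applying De Giorgi's truncations, under a smallness condition on the disturbances. That condition was later removed by a generalized Lyapunov method; see [5]. Burgers' equation serves in [4] as a model of the Navier–Stokes equations, for which ISS estimates with in-domain inputs are given in [6], [7]. Truncation of the state is not available for these equations, because of the pressure.

In fluid mechanics, the question of the gain goes back to Leray [8] and Hopf [9]. Hopf extends the boundary velocity by a background flow that carries the inflow to the outflow along the wall. His construction requires a layer of thickness $e^{-C\mathrm{Re}}$. It gives bounds of order $e^{C\mathrm{Re}}$ for the absorbing ball, the mean dissipation and the steady solutions [10], [11]. Polynomial bounds are known for tangential data [12]–[14] and for special through-flows such as uniform suction [15]. The arguments by contradiction for steady flows [8], [16], [17] give no explicit bound. For general inflow–outflow data we know of no improvement on Hopf's exponential.

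The present note gives such an improvement in two dimensions. The ISS gain is at most of order $\exp(C\sqrt{\mathrm{Re}})$, for arbitrary continuous time dependence of the data, and steady solutions grow at most like $\mathrm{Re}^5$. In contrast, every admissible background flow is of size at least $e^{c\,\mathrm{Re}}$, unless the normal data are those of rigid motions.

Several ingredients come from earlier work:

- The splitting follows the idea of [4]. Stokes liftings of rough boundary data are standard [18], [19].
- Renormalization of transport equations is due to DiPerna and Lions [20]. Its logarithmic quantification appears in [21], and the averaging of commutators over scales in [22].
- Lemma 1 uses the Bellman function technique [23], and formula (3) is the Gaussian filter identity of [24].
- Level sets of the stream function are a main tool in [16], [17].

The new elements are the truncated vorticity functional of Section IV, the weighted commutator estimate that controls it, and the quantitative use of stream function truncations.

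Section II collects the preliminary inequalities. Section III states the problem and the main results. Section IV proves the ISS estimate, Section V treats time-independent data, and Section VI concludes.

## II. Preliminaries

### A. Truncation of transported quantities

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with boundary components $\Gamma_j$ and outer normal $n$. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We write $\nabla^\perp=(-\partial_2,\partial_1)$, $f^\perp=(-f_2,f_1)$ and $\operatorname{curl}u=\partial_1u_2-\partial_2u_1$. The $L^p$-norm is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. The spaces $H$ and $V$ are the closures of the solenoidal test fields in $L^2$ and $H^1_0$. Constants $C$, and those implied by $\lesssim$, depend only on $\Omega$ unless stated otherwise. We freely use Hardy's inequality $\|v/\delta\|\lesssim\|\nabla v\|$ on $H^1_0$, and Ladyzhenskaya's inequality $\|v\|_4^2\lesssim\|v\|\|\nabla v\|$.

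The energy injected by a through-flow is a flux of vorticity. Hopf's method cuts this flux off according to the distance to the wall. For a flow of size $R$, this gains a factor $1/\log R$.

We cut it off according to the size of the vorticity instead. Since vorticity is transported, this produces no convective error of the same order, only a renormalization error. Spreading the truncation over many levels gains one factor $1/\log R$. Choosing the best of many filter scales gains a second one.

### B. Preliminary inequalities

Let $G_s(x)=(4\pi s)^{-1}e^{-|x|^2/4s}$ and $\varphi_s=G_s*\varphi=e^{s\Delta}\varphi$ on $\mathbb R^2$. Recall that $\|\varphi_s-\varphi\|\lesssim\sqrt s\,\|\nabla\varphi\|$ and $\|\nabla\varphi_s\|\lesssim s^{-1/2}\|\varphi\|$.

**Lemma 1.** *If $0\le\varphi\le M\in L^2(\mathbb R^2)$ and $\varphi\not\equiv0$, then*
$$\int_0^\infty\!\!\int (M_s/\varphi_s)^{3/2}|\nabla\varphi_s|^2\,dx\,ds\lesssim\|M\|^2 .$$

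*Proof.* Put $W=\varphi_s^{1/2}M_s^{3/2}$, so that $0\le W\le M_s^2$. Direct computation and Young's inequality give
$$\begin{aligned}(\partial_s-\Delta)W&=\tfrac14\Big(\frac{M_s}{\varphi_s}\Big)^{3/2}|\nabla\varphi_s|^2-\tfrac32\Big(\frac{M_s}{\varphi_s}\Big)^{1/2}\nabla\varphi_s\cdot\nabla M_s-\tfrac34\Big(\frac{\varphi_s}{M_s}\Big)^{1/2}|\nabla M_s|^2\\&\ge\tfrac18(M_s/\varphi_s)^{3/2}|\nabla\varphi_s|^2-6|\nabla M_s|^2 .\end{aligned}$$
Integrate over a compact interval of $s>0$ against a spatial cut-off, and let the cut-off tend to $1$. The claim follows from $\int W\le\|M\|^2$ and $\iint|\nabla M_s|^2\le\frac12\|M\|^2$. ∎

For $U\in H^1(\mathbb R^2;\mathbb R^2)$ define the commutator $T_s(\varphi)=(U\varphi)_s-U_s\varphi_s$.

**Lemma 2.** *Let $|w|\le a\in L^2(\mathbb R^2)$ with $a\not\equiv0$. Then*
$$\|T_s(w)\|_1+\|T_s(a)\|_1\lesssim\sqrt s\,\|\nabla U\|\|a\|,\tag{1}$$
$$\int_0^\infty\!\!\int\frac{|\nabla w_s|+|\nabla a_s|}{a_s}\big(|T_s(w)|+|T_s(a)|\big)\,dx\,\frac{ds}{s}\lesssim\|a\|^2+\|\nabla U\|^2 .\tag{2}$$

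*Proof.* Differentiating $e^{(s-\sigma)\Delta}(U_\sigma\varphi_\sigma)$ in $\sigma$ gives
$$T_s(\varphi)=2\int_0^se^{(s-\sigma)\Delta}\Big(\sum_i\partial_iU_\sigma\,\partial_i\varphi_\sigma\Big)d\sigma,\tag{3}$$
and (1) follows.

Set $k=3a+|\nabla U|$, $P=k^{3/2}$ and $M=(\sup_{t>0}P_t)^{2/3}$. Then $M\ge k$, and $\|M\|\lesssim\|k\|$ by the maximal theorem in $L^{4/3}$. We claim that
$$e^{(s-\sigma)\Delta}(a_\sigma k_\sigma)\lesssim(s/\sigma)^{1/2}a_s^{1/2}M_s^{3/2},\qquad0<\sigma<s.\tag{4}$$
By the Cauchy–Schwarz and Jensen inequalities, the left side is at most $a_s^{1/2}\big(e^{(s-\sigma)\Delta}(P_\sigma^2)\big)^{1/2}$. With $\bar y=(y_1+y_2)/2$,
$$\begin{aligned}\int G_{s-\sigma}(x-y)G_\sigma(y-y_1)G_\sigma(y-y_2)\,dy&=G_{2\sigma}(y_1-y_2)\,G_{s-\sigma/2}(x-\bar y)\\&\lesssim\frac s\sigma\, G_{2s}(x-y_1)G_{2s}(x-y_2).\end{aligned}$$
Hence $e^{(s-\sigma)\Delta}(P_\sigma^2)\lesssim(s/\sigma)P_{2s}^2$. For $|x'-x|\le\sqrt s$ we have $P_{2s}(x)\lesssim P_{4s}(x')\le M(x')^{3/2}$. Averaging over $x'$ gives $P_{2s}^{2/3}\lesssim M_s$, which proves (4).

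Both $w$ and $a$ are linear combinations of the functions $2a\pm w$, which lie between $a$ and $3a$. Let $\varphi$ and $\phi$ each be one of these two functions, and put $q_s=|\nabla\varphi_s|/a_s$. By (3), it suffices to bound
$$X=\int_0^\infty\frac{ds}s\int_0^sd\sigma\iint G_{s-\sigma}(x-y)\,q_s(x)\,k_\sigma(y)|\nabla\phi_\sigma(y)|\,dy\,dx .$$
The Cauchy–Schwarz inequality gives $X^2\le X_1X_2$, where
$$X_1=\int_0^\infty\frac{ds}s\int_0^s\Big(\frac s\sigma\Big)^{1/4}\int q_s^2\,e^{(s-\sigma)\Delta}(a_\sigma k_\sigma)\,dx\,d\sigma,$$
$$X_2=\int_0^\infty\frac{ds}s\int_0^s\Big(\frac\sigma s\Big)^{1/4}\int\frac{k_\sigma}{a_\sigma}|\nabla\phi_\sigma|^2dy\,d\sigma .$$
In $X_1$, use (4) and integrate in $\sigma$. This gives $X_1\lesssim\iint(M_s/\varphi_s)^{3/2}|\nabla\varphi_s|^2$. In $X_2$, integrate first in $s$ and use $k_\sigma/a_\sigma\le3(M_\sigma/\phi_\sigma)^{3/2}$. Lemma 1 now bounds both factors by $C\|M\|^2$. ∎

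## III. Problem Formulation and Main Results

### A. Problem formulation and well-posedness analysis

For $\mu>0$ consider
$$\begin{aligned}&u_t-\mu\Delta u+u\cdot\nabla u+\nabla p=f,\quad\operatorname{div}u=0&&\text{in }\Omega\times(0,\infty),\\&u=d\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0 .\end{aligned}\tag{5}$$
We assume that $f\in L^\infty_{loc}([0,\infty);L^2)$, $d\in C([0,\infty);C^3(\partial\Omega;\mathbb R^2))$, and
$$\int_{\Gamma_j}d(\cdot,t)\cdot n=0\quad\text{for all }j\text{ and }t.\tag{6}$$
If $\Omega$ is simply connected, (6) is forced by incompressibility. The datum $u_0\in L^2$ is solenoidal with normal trace $d(\cdot,0)\cdot n$.

The rescaling $u(x,t)=\mu\tilde u(x,\mu t)$ reduces (5) to $\mu=1$, which we assume everywhere except in the main statements and the proof of Proposition 8. By causality we may also assume that
$$D=\sup_t\|d(t)\|_{C^3},\qquad F=\operatorname*{ess\,sup}_t\|f(t)\|$$
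are finite.

We split off the boundary disturbance in two pieces. Let $h(t)$ be the gradient of a harmonic function with $h\cdot n=d\cdot n$. By (6), $h=\nabla^\perp\psi$ with $\psi$ single-valued. Let $S(t)$ be the steady Stokes flow with the tangential boundary value $d-h$. Schauder estimates give $\|\psi\|_{C^3}+\|S\|_{C^2}\lesssim D$, with $\psi$ normalized to have mean zero.

Let $A$ be the Stokes operator on the solenoidal subspace of $L^4$. Its domain consists of the solenoidal $W^{2,4}$ fields vanishing on $\partial\Omega$, and it generates a bounded analytic semigroup [25]. For $\kappa\ge1$ put
$$b(t)=\int_0^te^{-\kappa(t-t')}Ae^{-(t-t')A}S(t')\,dt' .$$
This is the very weak solution of $b_t+\kappa b-\Delta b+\nabla q=0$ with boundary value $d-h$ and $b(0)=0$.

**Lemma 3.** *One has $b\in C([0,\infty);L^4)$, $\|b\|_4\lesssim\kappa^{-1/8}D$, and $|\operatorname{curl}b|\lesssim D\delta^{-3}$.*

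*Proof.* The stream function $\zeta$ of $S$ equals a constant $\zeta_j$ on $\Gamma_j$. For small $r$, let $\chi_r$ be a standard cut-off equal to $1$ for $\delta\le r$ and to $0$ for $\delta\ge2r$. Define
$$S^r=\nabla^\perp\big(\chi_r(\zeta-\zeta_j)\big)\ \text{ near }\Gamma_j,\qquad S^r=0\ \text{ elsewhere}.\tag{7}$$
Then $\|S^r\|_4\lesssim Dr^{1/4}$ and $\|A(S-S^r)\|_4\lesssim Dr^{-7/4}$. Taking $r=\sqrt t$ for small $t$, and using analyticity alone otherwise, gives $\|Ae^{-tA}S\|_4\lesssim Dt^{-7/8}$. The first two assertions follow.

The function $\operatorname{curl}b$, extended by zero to $t<0$, solves $(\partial_t+\kappa-\Delta)\operatorname{curl}b=0$ in $\Omega$. Fix $x$, put $r=\delta(x)$, and take a cut-off $\xi$ supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$. Duhamel's formula for $\xi\operatorname{curl}b$ gives
$$\operatorname{curl}b(x,t)=\int_0^te^{-\kappa t'}\!\int\operatorname{curl}b(y,t-t')\,K(y,t')\,dy\,dt',$$
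where $K=2\nabla_yG_{t'}(x-y)\cdot\nabla\xi+G_{t'}(x-y)\Delta\xi$. Move the curl onto $K$. Since $\int_0^\infty e^{-t'}\|\nabla K\|_\infty dt'\lesssim r^{-3}(1+|\log r|)$ and $\|b\|_{L^1(B(x,r))}\lesssim rD$, the last assertion follows. ∎

Put $z=h+b$. We call $u=z+v$ a *solution* of (5) if $v\in C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$, $v(0)=u_0-h(0)$, and
$$\langle v_t,\phi\rangle+\int\nabla v:\nabla\phi=\int(u\cdot\nabla\phi)\cdot u+\int(f+\kappa b)\cdot\phi\qquad\forall\phi\in V.\tag{8}$$
The notion does not depend on $\kappa$. Indeed, two fields $b$ differ by a solution of the Stokes system with zero boundary values and a bounded $L^2$ force. Note that $v(0)$ is the projection of $u_0$ onto $H$.

**Proposition 4.** *System (5) has a unique solution. On bounded time intervals, $v$ depends continuously on $v(0)\in H$, $d\in C_tC^3$ and $f\in L^2_tL^2$. If $d$ and $f$ are smooth, then $u$ is smooth for $t>0$.*

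This is the classical planar theory [26, Ch. III]. The only additional terms in (8) are bounded by $C(\|z\|_4\|v\|^{1/2}\|\nabla v\|^{1/2}+\|z\|_4^2)\|\nabla\phi\|$. Hence the Galerkin and Gronwall arguments apply unchanged.

### B. Main results

Write $|d|_t=\max_{[0,t]}\|d\|_{C^3}$ and $|f|_t=\operatorname{ess\,sup}_{[0,t]}\|f\|$. The Reynolds number is $\mathrm{Re}=|d|_t/\mu$.

**Theorem 5.** *System (5) is exponentially ISS in $L^2$-norm with respect to boundary disturbances satisfying (6) and in-domain disturbances, of any size. There are $C,\lambda>0$, depending only on $\Omega$, such that for all $\mu>0$ and $t\ge0$,*
$$\|u(t)\|\le Ce^{-\lambda\mu t}\|u_0\|+C|d|_t\exp\Big(C\sqrt{|d|_t/\mu}\Big)+\frac C\mu|f|_t .$$

In the next three statements, $d$ and $f$ do not depend on time.

**Theorem 6.** *Every steady weak solution $u\in H^1(\Omega)$ of (5), (6) satisfies*
$$\|\nabla u\|\le C\|d\|_{C^3}(1+\mathrm{Re})^4+\frac C\mu\|f\| .$$

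**Corollary 7.** *If $f=0$, every solution satisfies*
$$\limsup_{T\to\infty}\frac1T\int_0^T\|\nabla u\|^2dt\le C\|d\|_{C^3}^2\,e^{C\sqrt{\mathrm{Re}}}.$$

The background method uses $\|u-W\|^2$ as a Lyapunov functional, where $W$ is a solenoidal extension of $d$. It requires
$$-\int(v\cdot\nabla W)\cdot v\le\mu\|\nabla v\|^2\qquad\forall v\in V,\tag{9}$$
and the bound it gives for the mean of $\|\nabla u\|^2$ is at least $\|\nabla W\|^2$.

**Proposition 8.** *Suppose that, on some $\Gamma_j$, $d\cdot n$ is not the normal trace of a rigid motion. There is $c=c(\Omega,d)>0$ such that, for small $\mu$, every solenoidal $W\in H^1$ with trace $d$ that satisfies (9) has $\|\nabla W\|\ge e^{c/\mu}$.*

Thus neither Theorem 6 nor Corollary 7 can be obtained by optimizing the background flow.

## IV. Proof of the ISS Estimate

### A. Proof of Theorem 5

Take $\kappa=1+(C_1D)^8$ with $C_1$ large. By Lemma 3, $\|b\|_4$ is as small as we wish, $\|z\|_4\lesssim D$, and $\kappa\|b\|\lesssim D+D^8$. With $\phi=v$, the nonlinear term in (8) equals
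$$I+\int(v\cdot\nabla v)\cdot b+\int(z\cdot\nabla v)\cdot z,\qquad I:=\int(v\cdot\nabla v)\cdot h .$$
Therefore
$$\frac d{dt}\|v\|^2+\|\nabla v\|^2\le2I+C(D^2+D^{16}+F^2).\tag{10}$$
Integration by parts and the identity $v\cdot\nabla v=\nabla|v|^2/2+(\operatorname{curl}v)v^\perp$ give
$$I=Q(v,\psi):=-\int(v\cdot\nabla\nabla^\perp\psi)\cdot v=\int\operatorname{curl}v\;v\cdot\nabla\psi.\tag{11}$$
In particular $|I|\lesssim D\|v\|^2$. The main estimate of this note is the following.

**Lemma 9.** *There is $R_0=R_0(\Omega)$ with the following property. Let $d$ and $f$ be smooth, $R\ge R_0$, $L=\log R$, $D\le L^2$ and $F\le R$. If $\|v\|\le2R$ on an interval $J$ of length at most $1$, then*
$$\Big|\int_JI\,dt\Big|\lesssim\frac D{L^2}N,\qquad N:=R^2+\int_J\|\nabla v\|^2dt .$$

*Proof of Theorem 5.* By mollification and Proposition 4, we may assume that $d$ and $f$ are smooth. Condition (6) is restored after mollification by subtracting a small multiple of $n$ on each $\Gamma_j$. Since $\|u\|\le\|v\|+CD$ and $\|v(0)\|\le\|u_0\|$, it suffices to estimate $v$.

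If $D\le D_0$ with $D_0$ small, then $2|I|\le\frac12\|\nabla v\|^2$. Then (10) gives $\|v(t)\|\lesssim e^{-\lambda t}\|v(0)\|+D+F$.

Let $D\ge D_0$, and let $\lambda_1$ be the Poincaré constant of $V$. Fix $\varepsilon\in(0,\frac12)$ with
$$q^2:=(1+\lambda_1/2)^{-1}+\varepsilon<1 .$$
Put $R_*=C_2(e^{C_2\sqrt D}+F)$ with $C_2$ large. For $R\ge R_*$, the ratios $D/L^2$ and $(D^2+D^{16}+F^2)/R^2$ are as small as we wish. By (10) and Lemma 9,
$$\|v(t_2)\|^2+\frac12\int_{t_1}^{t_2}\|\nabla v\|^2\le\|v(t_1)\|^2+\varepsilon R^2\tag{12}$$
whenever $0\le t_2-t_1\le1$ and $\|v\|\le2R$ on $[t_1,t_2]$.

Suppose that $\|v(t_0)\|\le R$. By (12) and continuity, $\|v\|\le2R$ on $[t_0,t_0+1]$. Let $E=\|v(t_0+1)\|^2$. By (12), $\|v\|^2\ge E-\varepsilon R^2$ on this interval. Applying (12) to the whole interval gives
$$E+\tfrac{\lambda_1}2(E-\varepsilon R^2)\le(1+\varepsilon)R^2,$$
that is, $E\le q^2R^2$. Induction yields
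$$\|v(t)\|\le2\max\{q^{\lfloor t\rfloor}\|v(0)\|,R_*\}.$$
As $D\ge D_0$, we have $R_*\lesssim De^{C_2\sqrt D}+F$. Undoing the scaling completes the proof. ∎

### B. Proof of Lemma 9

Set
$$\rho=R^{1/100},\qquad\tau=R^{-1}\rho^{-2},\qquad\delta_0=\rho^{-10},\qquad Y(t)=R+\|\nabla v(t)\| .$$
The filter scale $s\in[\rho^{-28},\rho^{-26}]$ will be chosen in Step 4. It satisfies $\sqrt s\le\rho^{-3}\delta_0$. Note that $\int_JY^2+R\int_JY\lesssim N$. We call a quantity *negligible* if it is $\lesssim D\rho^{-1}N$. Such quantities are harmless, since $\rho^{-1}\lesssim L^{-2}$.

**Step 1: regularization in time.** Let $J'$ be $J$ with an interval of length $2\tau$ removed at each end (possibly empty). Let $\varrho_\tau$ be a standard nonnegative mollifier supported in $[-\tau,\tau]$. Put
$$\vartheta=\varrho_\tau*1_{J'},\qquad\tilde\psi=\varrho_\tau*(1_{J'}\psi).$$
Both are compactly supported in the interior of $J$, and
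$$\|\tilde\psi(t)\|_{C^3}\lesssim D\vartheta(t),\qquad\|\tilde\psi_t\|_{C^3}\lesssim DR\rho^2,\qquad\|\vartheta'\|_{L^2}\lesssim\tau^{-1/2}.$$

By (8), $\|v_t\|_{V'}\lesssim RY$. Using $\|\phi\|^2\le\|\phi\|_{V'}\|\phi\|_V$, we obtain for $|r|\le\tau$
$$\int_{J'}\|v(t+r)-v(t)\|^2dt\lesssim\tau RN=\rho^{-2}N .$$
Moreover,
$$\int_JQ(v,\tilde\psi)\,dt=\int\varrho_\tau(r)\int_{J'}Q\big(v(t+r),\psi(t)\big)\,dt\,dr,$$
and $|Q(v,\psi)-Q(v',\psi)|\lesssim DR\|v-v'\|$ when $\|v\|,\|v'\|\le2R$. The set $J\setminus J'$ contributes $O(D\tau R^2)$. Hence
$$\int_JI\,dt-\int_JQ(v,\tilde\psi)\,dt\quad\text{is negligible}.\tag{13}$$

**Step 2: localization.** Let $Z$ be the stream function of $z$ with mean zero. Let $\chi_*$ be a standard cut-off equal to $0$ for $\delta\le\rho^{-11}/2$ and to $1$ for $\delta\ge\rho^{-11}$. Define
$$U=v+\nabla^\perp(\chi_*Z),$$
extended by zero to $\mathbb R^2$. This field is solenoidal and equals $u$ for $\delta\ge\rho^{-11}$. Since $\Delta Z=\operatorname{curl}z=\operatorname{curl}b$, Lemma 3 gives
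$$\|\operatorname{curl}z\|_{L^2(\operatorname{supp}\chi_*)}+\|\chi_*Z\|_{H^2}\lesssim D\rho^{33}\lesssim R^{1/2}.\tag{14}$$

Let $\chi$ be a smooth function of $\log\delta$, with values in $[0,1]$, equal to $0$ for $\delta\le\rho^{-11}$ and to $1$ for $\delta\ge\delta_0/2$. We can arrange that
$$|\nabla\chi|\lesssim\frac1{L\delta},\qquad|\nabla^2\chi|\lesssim\rho^{22}.$$
Put $\omega=\operatorname{curl}u$, $\beta(\omega)=\sqrt{R^2+\omega^2}$, $w=\chi\omega$ and $a=\chi\beta(\omega)$. Then $|w|\le a$, $|\beta'|\le1$ and $0<\beta''\le1/R$. By (14),
$$\|U\|\lesssim R,\qquad\|\nabla U\|+\|\beta(\omega)\|_{L^2(\operatorname{supp}\chi)}\lesssim Y .$$

**Step 3: dissipation of $\beta(\omega)$.** From $(\partial_t+u\cdot\nabla-\Delta)\omega=\operatorname{curl}f$ we get
$$(\partial_t+u\cdot\nabla-\Delta)\beta(\omega)=-m+\operatorname{curl}(\beta'f)+\tfrac14\beta''|f|^2,\tag{15}$$
where $m=\beta''|\nabla\omega-f^\perp/2|^2\ge0$. Testing (15) with $\vartheta\chi$ gives
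$$\iint\vartheta\chi m=\iint\Big[\vartheta'a+\vartheta\beta\,(u\cdot\nabla\chi+\Delta\chi)-\vartheta\beta'f\cdot\nabla^\perp\chi+\tfrac14\vartheta\chi\beta''|f|^2\Big].$$
By Hardy's inequality, $\iint\beta|v\cdot\nabla\chi|\lesssim N/L$. The remaining terms are bounded by a constant times
$$\tau^{-1/2}N^{1/2}+(D\rho^{11}+\rho^{22})\int_JY+\rho^{11}R\lesssim R^{-1/4}N.$$
Thus
$$\iint\vartheta\chi m\lesssim N/L.\tag{16}$$

**Step 4: the truncated balance.** Multiply the vorticity equation and (15) by $\chi$, and convolve with $G_s$. On $\Omega_0=\{x\in\Omega:\delta\ge\delta_0\}$ we obtain
$$\begin{aligned}(\partial_t+U_s\cdot\nabla)w_s&=-\operatorname{div}T_s(w)+e_1,\\(\partial_t+U_s\cdot\nabla)a_s&=-\operatorname{div}T_s(a)-(\chi m)_s+e_2,\end{aligned}\tag{17}$$
with $\|e_i\|_{L^1(J\times\Omega_0)}\lesssim R^{-1/2}N$. Indeed, the $e_i$ consist of three kinds of terms.

- The viscous terms $\Delta w_s$ and $\Delta a_s$ have norm $\lesssim s^{-1}\int_JY\lesssim\rho^{28}N/R$.
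- The filtered force terms have norm $\lesssim(s^{-1/2}+\rho^{11})F+F^2/R\lesssim\rho^{14}R$.
- The cut-off terms are $\big(\theta(u\cdot\nabla\chi+\Delta\chi)-2\operatorname{div}(\theta\nabla\chi)\big)_s$, with $\theta=\omega$ or $\beta(\omega)$. The functions $\theta(u\cdot\nabla\chi+\Delta\chi)$ and $\theta\nabla\chi$ have $L^1$-norm $\lesssim\rho^{22}N$. They are supported at distance at least $\delta_0/2\ge\rho^3\sqrt s/2$ from $\Omega_0$. At such distances, $|G_s|+|\nabla G_s|\lesssim R^{-2}$.

Let $\eta(a)$ be a smooth function of $\log a$, with values in $[0,1]$, equal to $1$ for $a\le R\rho^3$ and to $0$ for $a\ge R\rho^4$. We can arrange that $a|\eta'|+a^2|\eta''|\lesssim1/L$. The truncation is
$$B(w,a)=w\,\eta(a).$$
On the cone $|w|\le a$ it satisfies
$$|B|\le R\rho^4,\qquad|B-w|\le a\,1_{\{a>R\rho^3\}},\tag{18}$$
$$|B_w|\le1,\qquad|B_a|\lesssim\frac1L,\qquad|\nabla^2_{w,a}B|\lesssim\frac1{La}.\tag{19}$$
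From now on $B$ and its derivatives are evaluated at $(w_s,a_s)$, which lies in this cone.

Let $\chi_0$ be a standard cut-off equal to $0$ for $\delta\le\delta_0$ and to $1$ for $\delta\ge2\delta_0$. Put $g=\chi_0\tilde\psi$. By (17), the chain rule and $\operatorname{div}U_s=0$,
$$\begin{aligned}\iint B\,(g_t+U_s\cdot\nabla g)={}&-\iint g\,\big[\nabla B_w\cdot T_s(w)+\nabla B_a\cdot T_s(a)\big]+\iint gB_a(\chi m)_s\\&-\iint\nabla g\cdot\big[B_wT_s(w)+B_aT_s(a)\big]-\iint g\,(B_we_1+B_ae_2).\end{aligned}\tag{20}$$

The last integral is negligible. So is the one before it, which is $\lesssim D\delta_0^{-1}\sqrt s\,N$ by (1). By (16) and (19), the integral containing $m$ is $\lesssim DN/L^2$.

By (19), the first integral on the right is bounded by
$$\frac{CD}L\int_J\!\int\frac{|\nabla w_s|+|\nabla a_s|}{a_s}\big(|T_s(w)|+|T_s(a)|\big)\,dx\,dt .$$
The interval $[\rho^{-28},\rho^{-26}]$ has measure $L/50$ with respect to $ds/s$. By (2), it contains a value of $s$ for which the last double integral is $\lesssim N/L$. Fix this $s$. Then
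$$\Big|\iint B\,(g_t+U_s\cdot\nabla g)\Big|\lesssim\frac D{L^2}N.\tag{21}$$

**Step 5: identification of the left side of (21).** It is the sum of the following three terms.

*(i) The term $\iint Bg_t$ is negligible.* By (18),
$$\Big|\int(B-w_s)g_t\Big|\lesssim DR\rho^2\,\frac{\|a\|^2}{R\rho^3}\lesssim D\rho^{-1}Y^2 .$$
Next,
$$\Big|\int(w_s-w)g_t\Big|=\Big|\int w\,\big((g_t)_s-g_t\big)\Big|\lesssim Y\sqrt s\,\delta_0^{-1}DR\rho^2\le D\rho^{-1}RY .$$
On the support of $g$ we have $w=\operatorname{curl}v+\operatorname{curl}z$. By (14), $\operatorname{curl}z$ contributes $O(DR^{3/2}\rho^2)$. Since $\nabla^\perp\tilde\psi_t$ is a gradient and $v\in V$, we have $\int_\Omega\tilde\psi_t\operatorname{curl}v=0$. Hence
$$\Big|\int g_t\operatorname{curl}v\Big|=\Big|\int(1-\chi_0)\tilde\psi_t\operatorname{curl}v\Big|\lesssim DR\rho^2\delta_0^{1/2}Y=D\rho^{-3}RY .$$
All these bounds are negligible after integration over $J$.

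*(ii) The term $\iint B\tilde\psi\,U_s\cdot\nabla\chi_0$ is negligible.* Let $\Sigma=\{\delta_0\le\delta\le2\delta_0\}$. By Hardy's inequality,
$$\|U_s\|_{L^2(\Sigma)}\le\|U_s-U\|+\|v\|_{L^2(\Sigma)}+\|z\|\lesssim\delta_0Y .$$
By (18), the spatial integral is therefore
$$\lesssim DR\rho^4\cdot\delta_0^{-1}\cdot\delta_0^{1/2}\cdot\delta_0Y=D\rho^{-1}RY .$$

*(iii) The term $\iint Bk$, with $k=\chi_0U_s\cdot\nabla\tilde\psi$, differs from $\int_JQ(v,\tilde\psi)\,dt$ by a negligible amount.* By (18) and the inequalities of Hölder, Chebyshev and Ladyzhenskaya,
$$\int|B-w_s||k|\lesssim D\|a\|\,\|U\|_4\,|\{a_s>R\rho^3\}|^{1/4}\lesssim DY(RY)^{1/2}\Big(\frac Y{R\rho^3}\Big)^{1/2}=D\rho^{-3/2}Y^2 .$$
Next, $\int w_sk=\int wk_s$. Since $\|\nabla k\|\lesssim DY/\delta_0$,
$$\|k_s-\chi_0v\cdot\nabla\tilde\psi\|\lesssim\|k_s-k\|+D\|U_s-U\|+D\|z\|\lesssim D\rho^{-3}Y .$$
Finally, by (11), (14) and Hardy's inequality,
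$$\Big|\int w\,\chi_0v\cdot\nabla\tilde\psi-Q(v,\tilde\psi)\Big|\lesssim DR^{3/2}+D\delta_0Y^2 .$$
This proves (iii).

The lemma follows from (i)–(iii), (21) and (13). ∎

**Remark 1.** Truncating $\omega_s$ at its own level would lose a logarithm wherever $\omega_s$ changes sign. This is why the level is read from the positive quantity $a_s$. The price is the sink $m$, which is controlled by (16).

## V. Application to Time-Independent Boundary Data

Here $d$ and $f$ do not depend on time, and we use a steady lifting. Let $z=h+S^r$, with $S^r$ given by (7) and $r=c/(1+D)$. Let $v=u-z$, and keep the notation (11). Then $|z|\lesssim D$ and $\|\nabla z\|\lesssim D(1+D)^{1/2}$. For small $c$, Hardy's inequality gives
$$\Big|\int(v\cdot\nabla v)\cdot S^r\Big|\lesssim Dr\|\nabla v\|^2,$$
with a constant small enough to be absorbed. The energy identity therefore yields
$$\frac d{dt}\|v\|^2+\|\nabla v\|^2\le2I+C(D^2+D^4+F^2).\tag{22}$$

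*Proof of Corollary 7.* Average (22) in time, and use $|I|\lesssim D\|v\|^2$ and Theorem 5. Powers of $1+D$ are absorbed by $e^{C\sqrt D}$. ∎

In a steady flow the stream function is transported as well. Truncating it needs no filter, and this gains a power rather than a logarithm.

*Proof of Theorem 6.* For $D\le D_0$ small, (22) gives $\|\nabla v\|\lesssim D+F$. Let $D\ge D_0$, and put
$$R=1+\|\nabla v\|+D^2+F,\qquad\ell=R^{3/5}.$$
Write $v=\nabla^\perp\Psi$ with $\Psi\in H^2(\Omega)$. On $\Gamma_j$, $\Psi$ equals a constant $c_j$ and $\nabla\Psi=0$.

Choose a smooth $\eta:\mathbb R\to[0,1]$ that vanishes within $\ell/2$ of each $c_j$ and equals $1$ at distance at least $\ell$ from all of them. We can arrange that $|\eta'|\lesssim\ell^{-1}$ and $|\eta''|\lesssim\ell^{-2}$. Since $\Psi$ is continuous on $\overline\Omega$, the function $\xi=\psi\,\eta(\Psi)\in H^2$ has compact support in $\Omega$. Moreover,
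$$\|\nabla\xi\|_4\lesssim DR/\ell,\qquad\|\Delta\xi\|\lesssim DR^2/\ell^2 .$$

Testing the equation with $\nabla^\perp\xi$ gives $\int\omega\,(u\cdot\nabla\xi+\Delta\xi)=\int f\cdot\nabla^\perp\xi$, where $\omega=\operatorname{curl}u$ and $\|\omega\|\lesssim R$. Since $v\cdot\nabla\Psi=0$,
$$\Big|\int\omega\,\eta(\Psi)\,v\cdot\nabla\psi\Big|=\Big|\int f\cdot\nabla^\perp\xi-\int\omega\,(z\cdot\nabla\xi+\Delta\xi)\Big|\lesssim\frac{D^2R^2}\ell+\frac{DR^3}{\ell^2}.$$

For the complementary part, let $\mathcal T(y)=\max\{-\ell,\min\{y,\ell\}\}$. As $\partial_n\Psi=0$,
$$\int_{\{|\Psi-c_j|<\ell\}}|v|^2=-\int\mathcal T(\Psi-c_j)\,\Delta\Psi\lesssim\ell R .$$
Hence
$$\Big|\int\omega\,(1-\eta(\Psi))\,v\cdot\nabla\psi\Big|\lesssim DR^{3/2}\ell^{1/2}.$$
Replacing $\omega$ by $\operatorname{curl}v$ in $\int\omega\,v\cdot\nabla\psi$ costs $O(D^{5/2}R)$. Altogether, (22) gives
$$R^2\lesssim DR^{9/5}+D^2R^{7/5}+D^{5/2}R+D^4+F^2 .$$
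Young's inequality yields $R\lesssim D^5+F$. Undoing the scaling completes the proof. ∎

*Proof of Proposition 8.* Here $\mu$ is not normalized, and constants may depend on $d$. Let $\mathbb D$ be the symmetric part of $\nabla W$. It is trace-free.

*Step 1: averages of the strain.* Let $\varphi=\varphi_0((x-x_0)/\ell)$, where $\varphi_0$ is a smooth radial function supported in the unit disc and $B(x_0,\ell)\subset\Omega$. For a unit vector $e$, insert
$$v=\nabla^\perp\big(\varphi\cos(e\cdot x/\ell+\alpha)\big)$$
in (9), and average over $\alpha$. We have $\|\nabla v\|^2\lesssim\ell^{-2}$, and the mean of $v\otimes v$ is
$$\tfrac12\ell^{-2}\varphi^2\,e^\perp\otimes e^\perp+\tfrac12\nabla^\perp\varphi\otimes\nabla^\perp\varphi .$$
The second tensor contributes nothing, because $\nabla^\perp\varphi$ is a steady Euler flow whose pressure is constant outside the disc. Exchanging $e$ and $e^\perp$ reverses the sign of the first contribution. Thus $|\int\varphi^2\,\mathbb D|\lesssim\mu$.

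Every radial test function $K$ in the unit disc is a difference of two such squares $\varphi_0^2$. With $K^\ell=\ell^{-2}K(\cdot/\ell)$, it follows that
$$|K^\ell*\mathbb D|\le C_K\,\mu\ell^{-2}\quad\text{where }\delta\ge\ell.\tag{23}$$

*Step 2: general test tensors.* Choose $K$ with $\hat K(\xi)=1+O(|\xi|^4)$. By the Paley–Wiener theorem, $K^{\ell/2}-K^\ell=\ell^4\Delta^2\tilde K^\ell$ for another such radial test function $\tilde K$. Let $\sigma$ be a smooth symmetric tensor supported in a disc of radius $\ell$ whose double lies in $\Omega$. With $\ell_i=2^{-i}\ell$,
$$\sigma=K^\ell*\sigma+\sum_{i\ge0}\ell_i^4\,\tilde K^{\ell_i}*\Delta^2\sigma .$$
Hence (23) gives
$$\Big|\int\sigma:\mathbb D\Big|\lesssim\mu\big(\|\sigma\|_\infty+\ell^4\|\sigma\|_{C^4}\big).\tag{24}$$

*Step 3: a tensor that detects the inflow.* By hypothesis, there is a smooth function $\pi$ on $\Gamma_j$ that is orthogonal to the normal traces of rigid motions and satisfies $\int_{\Gamma_j}\pi\,d\cdot n=1$. Put $\pi=0$ on the other components.

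Let $\mathbf t$ be the unit tangent. The orthogonality conditions say that $\pi\mathbf t$ has a single-valued primitive $X$ along $\Gamma_j$, and that $\oint X\cdot\mathbf t=0$. So there is $\Phi\in C^\infty(\overline\Omega)$ with $\nabla\Phi=X$ and $\partial_n^2\Phi=\pi$ on $\Gamma_j$, which vanishes near the other components. Then $\nabla^2\Phi=\pi\,\mathrm{Id}$ on $\partial\Omega$.

The cofactor matrix of $\nabla^2\Phi$ is symmetric and divergence-free. Its trace-free part $\sigma$ therefore satisfies
$$|\sigma|\lesssim\delta,\qquad\int\sigma:\mathbb D=\int_{\partial\Omega}\pi\,d\cdot n=1 .$$

Decompose $\sigma$ by a Whitney partition of unity. At each dyadic size $\ell$ there are $O(1/\ell)$ pieces, and by (24) each contributes $O(\mu\ell)$. The pieces of size less than $r$ together contribute $O(r^{3/2}\|\nabla W\|)$. Thus, for all small $r$,
$$1\lesssim\mu\log(1/r)+r^{3/2}\|\nabla W\| .$$
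Taking $\log(1/r)$ to be a small multiple of $1/\mu$ proves the claim. ∎

## VI. Concluding Remarks

For planar flows driven through the boundary, Hopf's exponential bound is optimal for the background method but not for the equations. Truncating the vorticity lowers the ISS gain to $\exp(C\sqrt{\mathrm{Re}})$, and truncating the stream function lowers the steady gain to a polynomial.

Three questions are not settled here.

- We do not know whether the ISS gain itself is polynomial, and we make no claim that the exponents $1/2$ and $5$ are optimal.
- Condition (6) is used to make $\psi$ single-valued. ISS with large net fluxes through the boundary components remains open, although the corresponding steady existence problem is solved [17].
- Both truncations are specific to the plane and give no improvement in three dimensions.
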